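# The Reach of Pairing: Matched Pairs Are Minimax up to a Constant on Every Sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experimenters often pair similar units and randomize within pairs. The usual justification is that similar units have similar expected outcomes, which is a Lipschitz condition. Yet it has not been known how much better another design could do under that condition, on the sample at hand. We settle this question up to an absolute constant. For every sample and every covariate metric, the minimax variance due to covariate imbalance, over all randomized designs, lies between $M/167$ and $M$, where $M$ is the least total squared distance of a pairing. Pairing on squared distances attains the upper bound. Pairing on unsquared distances can lose a factor proportional to the sample size. We also determine the minimax error, up to a constant, at every confidence level of at least $5/6$, and show that no single design is nearly optimal for all of these criteria. The variance result extends to unequal allocations. The lower bounds come from a random Lipschitz function built on the dual of a matching problem.

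## 1 Introduction

Researchers who observe covariates before assigning treatment commonly use matched pairs. They choose a distance between units, find a pairing with small total distance, and flip a coin in each pair (Greevy et al. 2004). If nearby units have similar outcomes, differences within pairs are small and the estimated effect is precise.

Pairing is only one of many ways to balance an experiment, however. Rerandomization (Morgan and Rubin 2012), kernel allocation (Kallus 2018) and the Gram–Schmidt walk (Harshaw et al. 2024) coordinate assignments across the whole sample. Could some such design make much better use of the same assumption?

Kallus (2018) gave this question a precise form. His *mixed-strategy optimal design* minimizes worst-case variance over a class of outcome functions, conditional on the observed covariates. For the Lipschitz class, he showed that distance-minimizing pairs solve a different problem, that of choosing the best single assignment. He describes such pure-strategy solutions as heuristics for the minimax design (Kallus 2021). To our knowledge, three things have remained unknown for a general sample: (1) the order of magnitude of the minimax variance; (2) whether any tractable design comes close to it; and (3) what changes when the goal is a bound on the error with high probability.

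We answer all three, for any sample size and any metric.

1. **The minimax variance is a matching cost.** Up to an absolute constant, it equals the least sum of squared within-pair distances. The constant does not depend on the sample size, the dimension or the arrangement of the covariates.

2. **Pairing on squared distances is nearly minimax.** No design improves on its worst-case root mean squared imbalance by a factor of 13. By contrast, the variance of the pure-strategy solution can exceed the minimax variance by a factor of $n/8$.

3. **Each confidence level has its own nearly minimax pairing.** The right matching cost is quadratic at short distances and linear at long ones. The point of transition depends on the level, and a dependence of the design on the criterion cannot be avoided.

Pairing on squared distances is an existing method, and our upper bounds for pairs are elementary. The contribution is the lower bound against all designs.

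Earlier optimality results restrict the competing designs or the covariates. Bai (2022) shows that pairing on the true conditional mean is optimal among stratified designs. His simulations also favor squared Mahalanobis distances when that mean is unknown. Kapelner, Krieger and Azriel (2022) prove a minimax property for binary outcomes whose probabilities have a known ordering. Azriel, Krieger and Kapelner (2024) give an asymptotic optimality result under extreme noise and assignments. The closest lower bound is that of Cytrynbaum (2026), who shows that matching attains the minimax rate $n^{-2\beta/d}$ for the excess variance over $\beta$-Hölder classes, $\beta\le 1$, in fixed dimension $d$. That result concerns a rate, with constants that depend on $d$. Ours holds for each sample separately, including samples with ties, clusters, discrete covariates or more covariates than units.

Section 2 states the problem, and Section 3 shows why existing arguments do not resolve it. Section 4 gives the results, and Section 5 examines their limits. Section 6 concludes. Proofs are in Section 7.

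## 2 The problem of optimal balance

### 2.1 Only imbalance in expected outcomes depends on the design

There are $n$ units, with $n$ even and covariates held fixed. An *assignment* is a vector $z\in\{-1,1\}^n$ with $\sum_i z_i=0$. A *design* $D$ is any probability distribution for the assignment $Z$.

Let $\tau$ be the sample average treatment effect and $\hat\tau$ the difference in means. Write
$$\tfrac12\{Y_i(1)+Y_i(0)\}=f_i+\varepsilon_i ,$$
where $f_i$ is the conditional mean given the covariates. The $\varepsilon_i$ are uncorrelated, have mean zero and variances $\sigma_i^2$, and are independent of $Z$. Then $\hat\tau-\tau=\frac2n\langle Z,f+\varepsilon\rangle$, so
$$\mathbb E(\hat\tau-\tau)^2=\frac4{n^2}\Big(\mathbb E\langle Z,f\rangle^2+\sum_i\sigma_i^2\Big).$$
The design affects this risk only through the imbalance $\langle Z,f\rangle$.

The researcher does not know $f$, but has chosen a metric $\rho$ on the units. Distinct units may be at distance zero.

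**Assumption 1 (Similar Units Have Similar Outcomes).** The vector $f$ belongs to
$$\mathrm{Lip}=\{f\in\mathbb R^n:\ |f_i-f_j|\le\rho_{ij}\text{ for all }i,j\}.$$

A different Lipschitz constant rescales all the risks below and changes none of the designs. The metric may weight covariates by their expected relevance to the outcome. Hölder classes are included, since $\rho^\beta$ is a metric for $0<\beta\le1$.

### 2.2 Risk can be measured on average or in the tail

We consider the worst-case mean square and the worst-case quantile of the imbalance:
$$V(D)=\sup_{f\in\mathrm{Lip}}\mathbb E\langle Z,f\rangle^2,\qquad
Q_\delta(D)=\inf\Big\{q\ge0:\ \sup_{f\in\mathrm{Lip}}\Pr(|\langle Z,f\rangle|>q)\le\delta\Big\}.$$
Let $V^*$ and $Q^*_\delta$ be their infima over all designs. Apart from scaling, $V^*$ is the value of Kallus's mixed-strategy problem. When $\varepsilon=0$, the quantity $2Q_\delta(D)/n$ is the half-width of the shortest fixed-length interval centered at $\hat\tau$ that has coverage $1-\delta$ throughout the class.

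A *pairing* $\pi$ partitions the units into pairs. Its design $D_\pi$ splits each pair by an independent fair coin. Thus
$$\mathbb E\langle Z,f\rangle^2=\sum_{\{i,j\}\in\pi}(f_i-f_j)^2\le\sum_{\{i,j\}\in\pi}\rho_{ij}^2 .\tag{1}$$

## 3 Is the closest pairing the most precise? Why the criterion matters

### 3.1 What distance matching does

The pairing with least total distance minimizes the largest possible imbalance (Kallus 2018, Theorem 4). This suggests the following claim.

**Claim 1.** The pairing with least total distance has nearly minimax variance.

To see that the claim fails, consider a *ring sample*. Sites $0,1,\dots,N$ lie on a cycle. Consecutive sites are joined by edges of length $A/N$, where $A>1$, and a closing edge of length 1 joins $N$ to $0$. Distances are shortest-path distances. Sites $0$ and $N$ hold one unit each, and every other site holds two, so $n=2N$.

The *direct pairing* matches the two units at each interior site, and matches site $0$ with site $N$. The *chain pairing* matches a unit at site $k-1$ with a unit at site $k$, for $k=1,\dots,N$.

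**Counterexample to Claim 1.** Take $A=2$. In any pairing, the pairs contain a path of sites from $0$ to $N$, and this path is longer than 1 if it visits an interior site. So the direct pairing uniquely minimizes total distance. Its risk is $V=1$. By (1), the chain pairing has $V\le4/N$. Distance matching therefore loses a factor of at least $n/8$.

### 3.2 What the standard lower bound misses

A familiar lower bound gives each unit an independent random sign, multiplied by half the distance $r_i$ to its nearest neighbor. The resulting vector is Lipschitz, so $V^*\ge\frac14\sum_i r_i^2$.

In the counterexample, with $N\ge4$, this bound is $2/N^2$, while the chain pairing guarantees only $4/N$. The bound overlooks the fact that each set of sites $\{k,\dots,N\}$ holds an odd number of units, so that no assignment can split it evenly. A sharp bound must add up the contributions of many such nested sets.

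## 4 Nearly minimax matched-pair designs

Define
$$M=\min_\pi\sum_{\{i,j\}\in\pi}\rho_{ij}^2 .$$
A minimizing pairing can be found in polynomial time (Edmonds 1965).

**Theorem 1.** *For every even $n$ and every metric $\rho$, any pairing $\pi$ that attains $M$ satisfies*
$$\frac{M}{167}\le V^*\le V(D_\pi)\le M .$$

The proof constructs a random element of $\mathrm{Lip}$ that every assignment balances poorly. Matching duality supplies a nested family of odd sets, with weights that sum to at least $M/2$. These sets form a tree. Brownian motion along the tree would produce the required variance, but it would satisfy the Lipschitz condition only in mean square.

We make two changes so that the condition holds surely. We let the function move on only half of the tree, and we replace the Gaussian coefficients of Brownian motion by random signs. Each change costs only a constant factor.

### 4.1 Extensions

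#### 4.1.1 Error bounds at a given confidence level

For $\lambda>0$, let $\phi_\lambda$ be the Huber function
$$\phi_\lambda(x)=\begin{cases}x^2/(2\lambda),&0\le x\le\lambda,\\ x-\lambda/2,&x>\lambda,\end{cases}$$
and put $\phi_0(x)=x$. Define
$$H(\lambda)=\min_\pi\sum_{\{i,j\}\in\pi}\phi_\lambda(\rho_{ij}).$$
This function is continuous and nonincreasing. Hence, for every $t>0$, the equation $H(\lambda)=t\lambda$ has exactly one root $\lambda\ge0$.

**Theorem 2.** *Let $0<\delta\le1/6$ and $t=\log(2/\delta)$. Let $\lambda$ solve $H(\lambda)=t\lambda$, and let $\pi$ attain $H(\lambda)$. For every even $n$ and every metric $\rho$,*
$$\frac{t\lambda}{130}\le Q^*_\delta\le Q_\delta(D_\pi)\le2t\lambda .$$

The root can be approximated by bisection, with one matching problem per step. As $\delta\to0$, we have $\lambda\to0$, and the cost approaches the unsquared distance. Distance matching is thus the limiting choice when no probability of failure is allowed.

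#### 4.1.2 Unequal allocations

Suppose a fraction $a/K$ of the units is treated, where $0<a<K$, the fraction is in lowest terms, and $K$ divides $n$. Code $z_i=K-a$ for treatment and $z_i=-a$ for control. Then
$$\hat\tau-\tau=\frac1n\sum_i Z_i\Big(\frac{Y_i(1)}a+\frac{Y_i(0)}{K-a}\Big).$$
Let $f_i$ now be the conditional mean of the term in parentheses, and define $V$ and $V^*$ with the new coding.

**Theorem 3.** *For every metric $\rho$, one can find in polynomial time a partition into blocks of size $K$ with the following property. The design $D$ that treats $a$ uniformly chosen units in each block, independently across blocks, satisfies*
$$V(D)\le167\,K(K-1)\,a(K-a)\;V^* .$$

## 5 Three cases where the guarantees cannot be strengthened

### 5.1 Pairing need not be exactly minimax

Take a center at distance 1 from three units that are at distance 2 from one another. Every pairing has $V=5$. Set $f=0$ at the center, and write $f_1,f_2,f_3\in[-1,1]$ for the other values. Complete randomization has mean squared imbalance
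$$\tfrac13\{4(f_1^2+f_2^2+f_3^2)-(f_1+f_2+f_3)^2\}.$$
This convex function is largest at a vertex of the cube, where it is at most $11/3$. So the constant in Theorem 1 cannot be less than $15/11$.

### 5.2 No design serves every criterion

Theorems 1 and 2 use different pairings. A more elaborate design cannot meet both guarantees, even with larger constants.

**Proposition 1.** *In the ring sample with $N\ge4$ even, $A=N^{1/4}$ and $\delta=2^{-N}$, we have $V^*\le N^{-1/2}$ and $Q^*_\delta\le1$. Yet every design has*
$$V(D)>1/16\qquad\text{or}\qquad Q_\delta(D)\ge N^{1/4}/2 .$$

### 5.3 Blocking falls behind when few units are treated

The factor in Theorem 3 must grow with $K$. For $a=1$, call a design *stratified* if it partitions the units, possibly at random, into strata of sizes divisible by $K$, and then independently treats a uniformly chosen fraction $1/K$ of each stratum.

**Proposition 2.** *Let the units be the points of $\{0,1\}^d$ with Hamming distance, where $d\ge34$ is even. Let $K=2^{d/2}$ and $a=1$. Every stratified design has $V(D)\ge\frac1{41}(\log_2K)\,V^*$.*

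## 6 Conclusion and recommendations

The assumption that motivates matched pairs also makes them minimax, up to a constant, on every sample. We draw three recommendations.

(1) *Square the distances when the goal is variance.* This requires no new algorithm, and it rules out a loss that can grow in proportion to the sample size.

(2) *Choose the criterion before the design.* Variance and extreme quantiles can require different designs, and Theorem 2 supplies a pairing for each level.

(3) *Seek large gains in knowledge about outcomes.* For a fixed metric, changing the design improves the worst case by at most a constant. Gains of a larger order require a more informative metric or additional structure, such as additivity or higher smoothness.

These results concern the difference in means, and they do not limit what regression adjustment can achieve. We have not optimized the constants, which leave room for useful gains in particular samples. The best constant in Theorem 1 lies between $15/11$ and $167$ and remains undetermined.

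## 7 Technical appendix

We treat all allocations together. Equal allocation is the case $K=2$, $a=1$.

Call a set $S$ of units *indivisible* if $K$ does not divide $|S|$. Every assignment satisfies $\sum_{i\in S}z_i\equiv-a|S|\pmod K$. Since $a$ and $K$ are coprime,
$$\Big|\sum_{i\in S}z_i\Big|\ge1\quad\text{for every indivisible }S.\tag{2}$$

### 7.1 Forests, packings and blocks

Fix symmetric costs $c_{ij}\ge0$, with $c_{ii}=0$. A set *separates* $i$ and $j$ if it contains exactly one of them. A family of sets is *laminar* if any two members are nested or disjoint.

A *packing* is a laminar family $\mathcal L$ of indivisible sets, with weights $y_S>0$, such that
$$\sum_{S\text{ separating }i,j}y_S\le c_{ij}\quad\text{for all }i,j.\tag{3}$$
Its *value* is $W=\sum_Sy_S$. A *$K$-forest* is a spanning forest $G$ on the units whose components all have sizes divisible by $K$. Its total edge cost is $c(G)$.

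We use two results from combinatorial optimization. Neither requires the costs to satisfy the triangle inequality.

**Fact A** (Edmonds and Johnson 1973; see Schrijver 2003, Chapter 29). *For $K=2$, there are a 2-forest $G$ and a packing with $c(G)\le W$.*

The Edmonds–Johnson theorem says that the least cost of an edge set with all degrees odd equals the largest total of nonnegative weights on odd sets subject to (3). Deleting cycles from that edge set leaves a forest with all degrees odd. Its components therefore have even size.

The usual uncrossing argument makes the support laminar. By taking complements, use only sets that omit unit 1. Among optimal weights, minimize $\sum_Sy_S|S|(n-|S|)$, which is the sum of the left sides of (3). Suppose two sets $S,S'$ in the support are neither nested nor disjoint. Then either $S\cap S'$ and $S\cup S'$ are both odd, or $S\setminus S'$ and $S'\setminus S$ are both odd. Move a small equal weight from $S,S'$ to these two sets. This preserves the value, increases no left side of (3), and decreases at least one. That is a contradiction.

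**Fact B** (Goemans and Williamson 1995). *For every $K$ dividing $n$, a polynomial-time algorithm finds a $K$-forest $G$ and a packing with $c(G)\le2W$.*

Their theorem applies to any zero–one set function that vanishes on the full set, is invariant under complementation, and vanishes on the union of two disjoint sets on which it vanishes. The indicator of indivisibility has these properties. Their dual weights are supported on the components formed during the algorithm, which are laminar.

**Lemma 1.** *Given a $K$-forest, one can partition the units into blocks of size $K$, and choose a hub vertex for each block, so that:*

- *the forest path from each unit to its hub has at most $K-1$ edges;*
- *each edge lies on at most $K-1$ of these paths.*

*Proof.* Root each component and process vertices from the leaves upward. The pool at $v$ consists of $v$ and the units passed up by its children. While the pool has at least $K$ units, remove $K$ of greatest depth and make them a block with hub $v$. Pass the remaining units to the parent of $v$. At most $K-1$ units cross any edge, and divisibility ensures that none remains at the root.

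If $i$ is passed up from $v$, then so is every unit on the path from $i$ to $v$. Indeed, these units are in the pool at $v$ by induction, and a unit shallower than $i$ cannot be removed while $i$ remains. The path therefore has at most $K-1$ vertices. Hence $i$ is at most $K-1$ edges from the parent of $v$. ∎

For $K=2$, the members of each pair are joined through their hub by at most two edges, and no edge is used twice. Suppose that
$$c_{ij}\le2c_{iv}+2c_{vj}\quad\text{for all }i,j,v.\tag{4}$$
Then Fact A and Lemma 1 give a packing with
$$W\ge\frac12\min_\pi\sum_{\{i,j\}\in\pi}c_{ij}.\tag{5}$$

### 7.2 The tree of a packing

Fix a packing. We may assume $W>0$, since otherwise the lower bounds below are trivial.

Build a tree $T$ with a root $o$ and one vertex for each $S\in\mathcal L$. Join $S$ to the smallest member of $\mathcal L$ that strictly contains it, or to $o$ if there is none. Regard this edge $e_S$ as an interval of length $y_S$. Place unit $i$ at the vertex $p_i$ of the smallest set containing it, or at $o$ if there is none.

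The path $[o,p_i]$ consists of the edges $e_S$ with $i\in S$. So (3) gives
$$d_T(p_i,p_j)\le c_{ij}.\tag{6}$$

For $\psi\in L^2(T)$, define $I\psi\in\mathbb R^n$ by $(I\psi)_i=\int_{[o,p_i]}\psi$. For an assignment $z$, let $g_z$ be the function equal to $\sum_{i\in S}z_i$ on $e_S$. Exchanging the sum and the integral, and using (2), gives
$$\langle z,I\psi\rangle=\int_Tg_z\,\psi,\qquad|g_z|\ge1 .\tag{7}$$

We next choose the half of the tree on which our function will move. We use the long-path decomposition (see Bender and Farach-Colton 2004). Related decompositions appear in embeddings of tree metrics (Matoušek 1999).

At each vertex with children, mark one downward edge that begins a longest downward path. A *branch* starts with an unmarked edge, or with the marked edge at the root, and then follows marked edges to a leaf. The branches partition the edges. From any point of a branch below its top, the rest of that branch is a longest downward path.

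For a branch $P$, let $P^-$ be its lower half by length. These halves have total length $W/2$. We write $|\cdot|$ for length.

**Lemma 2.** *Every path $\gamma$ between two vertices of $T$ satisfies*
$$\sum_P\sqrt{|\gamma\cap P^-|}\le\sqrt{3|\gamma|}.$$

*Proof.* First suppose that $\gamma$ runs downward and starts with the first edge of a branch. We show that the sum is at most $\sqrt{|\gamma|}$, by induction on the number of branches it uses.

Let the first branch have length $L$. The path follows it for a length $r>0$. It then either ends or enters the first edge of another branch. Let $r'\ge0$ be the remaining length, and put $\ell=\max(r-L/2,0)$. By induction, the sum is at most $\sqrt\ell+\sqrt{r'}$.

If $\ell=0$, we are done. If $\ell>0$, the longest-path property gives $r'\le L-r=L/2-\ell$. Hence
$$|\gamma|=L/2+\ell+r'\ge2(\ell+r')\ge(\sqrt\ell+\sqrt{r'})^2 .$$

A general path consists of at most two downward legs from its highest vertex. A leg that starts with an unmarked edge is of the kind just treated. At most one leg starts with a marked edge. That leg follows a single branch for some distance, and its remainder is empty or of the kind just treated.

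Thus $\gamma$ splits into at most three pieces, each contributing at most the square root of its length. The Cauchy–Schwarz inequality finishes the proof. ∎

### 7.3 A random Lipschitz function

The following is the Lévy–Ciesielski construction of Brownian motion (Ciesielski 1961), with signs in place of Gaussian coefficients.

Fix $s\in(0,\infty]$. Cut each $P^-$ into the fewest equal *segments* of length at most $s$. On a segment of length $h$, take the orthonormal Haar basis:

- Level $-1$ is the constant function $h^{-1/2}$.
- Level $k\ge0$ has one function for each dyadic subinterval of length $h_k=2^{-k}h$. It equals $h_k^{-1/2}$ on the first half of that subinterval and $-h_k^{-1/2}$ on the second.

Extend these functions by zero to $T$, and give each function $\psi$ an independent uniform sign $\xi_\psi$. For $u\in\{0,1,2,3,4\}$, define
$$F^u=\sum_{\psi:\ \mathrm{level}(\psi)\equiv u\ (\mathrm{mod}\ 5)}\xi_\psi\,I\psi ,$$
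summing level by level. The division into five classes serves only to improve the constant in Theorem 1.

**Lemma 3.** *For every choice of signs, the series converges and*
$$|F^u_i-F^u_j|\le\frac5{\sqrt3}\sqrt{c_{ij}}+\mathbf 1\{u=4\}\,c_{ij}\sqrt{2/s}.$$

*Proof.* Let $\gamma$ join $p_i$ to $p_j$. A branch $P$ overlaps at most one leg of $\gamma$ in positive length. Suppose $\gamma\cap P^-$ is an interval of length $\ell>0$. Let $h$ be the common length of the segments of $P^-$.

At level $k\ge0$, the signed sum of the Haar functions on $P^-$ is bounded by $h_k^{-1/2}$. It integrates to zero over each complete dyadic interval of length $h_k$. At most two such intervals are covered only in part, and each contributes at most $\sqrt{h_k}/2$ in absolute value. So this level contributes at most
$$\min\big(\ell/\sqrt{h_k},\ \sqrt{h_k}\big).\tag{8}$$
The same bound applies to the paths $[o,p_i]$, which proves convergence.

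Level $-1$ belongs to class 4 and contributes at most $\ell/\sqrt h$. If $\ell\le h$, this has the form (8) with $h_{-1}=h$. If $\ell>h$, then $P^-$ has at least two segments, so $h>s/2$. The contribution is then at most $\ell\sqrt{2/s}$.

Within one class, successive values of $h_k$ fall by a factor of at least 16. So the numbers $x_k=\sqrt{\ell/h_k}$ rise by a factor of at least 4, and (8) equals $\sqrt\ell\,\min(x_k,1/x_k)$.

Let $\alpha$ be the largest $x_k\le1$, and let $\beta$ be the largest $1/x_k<1$. Take either to be zero if it does not exist. Then $\alpha\beta\le1/4$, so $\alpha+\beta\le1+\alpha\beta\le5/4$. Summing the two geometric series gives
$$\sum_k\min(x_k,1/x_k)\le\tfrac43(\alpha+\beta)\le\tfrac53 .$$

Branch $P$ therefore contributes at most $\frac53\sqrt\ell+\mathbf 1\{u=4\}\,\ell\sqrt{2/s}$. Sum over branches, and apply Lemma 2 and (6). ∎

By (7), $\langle z,F^u\rangle$ is a sum of independent signs with coefficients $\int g_z\psi$. For every assignment $z$ and every segment $J$, Parseval's identity gives
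$$\sum_{\psi\text{ on }J}\Big(\int g_z\psi\Big)^2=\int_Jg_z^2\ge|J| .\tag{9}$$

### 7.4 Variance: proofs of Theorems 1 and 3

Take $c_{ij}=\rho_{ij}^2$ and $s=\infty$. Let $U$ be uniform on $\{0,\dots,4\}$ and independent of the signs. By Lemma 3, the vector $f=(\sqrt3/5)F^U$ always belongs to $\mathrm{Lip}$.

The segments have total length $W/2$. So (9) gives, for every assignment $z$,
$$\mathbb E_f\langle z,f\rangle^2\ge\frac3{25}\cdot\frac15\cdot\frac W2 .$$
Average this inequality over any design. A supremum over $f$ is at least an average over $f$, so
$$V^*\ge3W/250 .\tag{10}$$

*Proof of Theorem 1.* Squared distances satisfy (4). By (5) there is a packing with $W\ge M/2$. Then (10) gives $V^*\ge3M/500\ge M/167$. The upper bound is (1). ∎

*Proof of Theorem 3.* Take the forest and packing of Fact B, and form blocks by Lemma 1. The imbalance in a block $B$ has mean zero and variance
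$$\frac{Ka(K-a)}{K-1}\sum_{i\in B}(f_i-\bar f_B)^2 .$$
Let $v(i)$ be the hub of unit $i$. For $f\in\mathrm{Lip}$, Cauchy–Schwarz along each path and the two bounds of Lemma 1 give
$$\sum_B\sum_{i\in B}(f_i-\bar f_B)^2\le\sum_i\rho_{i,v(i)}^2\le(K-1)^2c(G)\le2(K-1)^2W .$$
Hence $V(D)\le2K(K-1)a(K-a)W$. Comparison with (10) proves the theorem. ∎

### 7.5 Quantiles: proof of Theorem 2

If $H(0)=0$, then $\lambda=0$ and all pairs have distance zero, so the theorem is immediate. Assume $\lambda>0$.

*Upper bound.* Since $\tanh x\le\min(x,1)$ for $x\ge0$, we have $\log\cosh(x/\lambda)\le\phi_\lambda(x)/\lambda$. Under $D_\pi$, every $f\in\mathrm{Lip}$ therefore satisfies
$$\mathbb E\,e^{\pm\langle Z,f\rangle/\lambda}\le e^{H(\lambda)/\lambda}=e^t .$$
Markov's inequality gives $\Pr(|\langle Z,f\rangle|>2t\lambda)\le2e^{-t}=\delta$.

*Lower bound.* Put $c_{ij}=2\lambda\phi_\lambda(\rho_{ij})$. Then
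$$c_{ij}\le\min(\rho_{ij}^2,\ 2\lambda\rho_{ij}).$$
The function $\phi_\lambda$ is increasing and convex, and $\phi_\lambda(2x)\le4\phi_\lambda(x)$. Hence $\phi_\lambda(x+x')\le2\phi_\lambda(x)+2\phi_\lambda(x')$, and (4) holds. By (5), there is a packing with $W\ge\lambda H(\lambda)=t\lambda^2$.

Take $s=\lambda^2/2$ and $F=F^0+\dots+F^4$. Lemma 3 gives
$$|F_i-F_j|\le\big(25/\sqrt3+4\big)\rho_{ij}\le18.5\,\rho_{ij}.$$
So $F/18.5$ always belongs to $\mathrm{Lip}$.

We bound its tail by grouping independent signs, as in Montgomery-Smith (1990). Since $t\ge\log12>2.4$, the integer $m=\lfloor t/2.4\rfloor$ is positive and satisfies $t/4.8<m\le t/2.4$.

The segments have total length at least $ts$, and each has length at most $s$. Divide them into $m$ groups, closing each of the first $m-1$ groups as soon as its length reaches $(t/m-1)s$. Each closed group has length at most $ts/m$. Thus all $m$ groups have length at least $(t/m-1)s$.

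Fix an assignment $z$. Write $\langle z,F\rangle=R_1+\dots+R_m$, with one term for each group. The $R_b$ are independent and symmetric. By (9), their variances satisfy $v_b\ge(t/m-1)s$. As weighted sums of independent signs, they also satisfy $\mathbb ER_b^4\le3v_b^2$. The Paley–Zygmund inequality and symmetry give
$$\Pr\big(R_b\ge\sqrt{v_b}/2\big)\ge\frac12\cdot\frac{(3/4)^2}3=\frac3{32}.$$
Consider the event that all $m$ terms are this large, and its mirror image. Since $\log(32/3)<2.4$,
$$\Pr\Big(|\langle z,F\rangle|\ge\tfrac12\sqrt{m(t-m)s}\Big)\ge2(3/32)^m>2e^{-t}=\delta .$$

The bounds on $m$ give $m(t-m)\ge3.8\,t^2/4.8^2$. So the threshold exceeds $0.143\,t\lambda$, and $0.143/18.5>1/130$.

These bounds hold for every $z$. Averaging over any design shows that some realization $f$ of $F/18.5$ has $\Pr(|\langle Z,f\rangle|>t\lambda/130)>\delta$. ∎

### 7.6 Proofs for the examples

*Proof of Proposition 1.* The chain pairing gives $V^*\le A^2/N=N^{-1/2}$. The direct pairing gives $Q_\delta^*\le1$.

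For $k=1,\dots,N$, let $g_k$ be the sum of $z$ over the units at sites $k,\dots,N$. Each $g_k$ is odd. For any function $f$ of the site,
$$\langle z,f\rangle=\sum_{k=1}^Ng_k\{f(k)-f(k-1)\}.$$

Suppose $V(D)\le1/16$. The function $f(k)=k/N$ is Lipschitz, and its imbalance is the average $\bar g$ of the $g_k$. Thus $\Pr(|\bar g|\le1/2)\ge3/4$.

Fix an assignment with $|\bar g|\le1/2$. Put $\eta_k=1$ at the $N/2$ largest values of $g_k$, and $\eta_k=-1$ at the others. Let $\mu$ be a median chosen from among the $g_k$. Since $\mu$ is odd,
$$\sum_k\eta_kg_k=\sum_k|g_k-\mu|\ge N|\bar g-\mu|\ge N/2 .$$

For any sign vector $\eta'$ with zero sum, the function with increments $\eta'_kA/N$ is Lipschitz on the ring. Choose $\eta'$ uniformly among such vectors. It equals $\pm\eta$ with probability at least $2^{1-N}$, and the absolute imbalance is then at least $A/2$.

Averaging over the design, some $f\in\mathrm{Lip}$ has
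$$\Pr(|\langle Z,f\rangle|\ge A/2)\ge\tfrac34\,2^{1-N}>\delta .$$
Hence $Q_\delta(D)\ge A/2$. ∎

*Proof of Proposition 2.* Here $n=2^d$. We first bound the risk of stratified designs from below.

A stratum $B$ contributes variance at least $(K-1)\sum_{x\in B}(f(x)-\bar f_B)^2$. Take the Lipschitz function $f(x)=\sum_j\xi_jx_j$, with independent uniform signs. The expected sum of squares is $|B|\sum_jq_j(1-q_j)$, where $q_j$ is the mean of coordinate $j$ in $B$.

Entropy is subadditive, and the binary entropy of $q$, in bits, is at most $2\sqrt{q(1-q)}$. Therefore
$$d/2\le\log_2|B|\le2\sum_j\sqrt{q_j(1-q_j)}\le2\Big(d\sum_jq_j(1-q_j)\Big)^{1/2}.$$
So $\sum_jq_j(1-q_j)\ge d/16$, and every stratified design has $V(D)\ge(K-1)nd/16$.

We now construct a better design by the Gilbert–Varshamov argument. Let $C$ be a uniformly chosen subspace of $\mathbb F_2^d$ of dimension $d/2$. Each nonzero vector belongs to $C$ with probability at most $K/n=2^{-d/2}$. At most $2^{0.47d}$ vectors have Hamming weight at most $d/10$. Since $d\ge34$, with probability at least $1/2$ the subspace contains no nonzero vector of such weight. Condition on this event, so that each nonzero vector belongs to $C$ with probability at most $2K/n$.

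Treat the $n/K$ units in $x_0+C^\perp$, where $x_0$ is uniform and independent of $C$. The assignment is
$$Z(x)=\sum_{w\in C\setminus\{0\}}(-1)^{w\cdot(x+x_0)} .$$
Let $\hat f(w)=n^{-1}\sum_xf(x)(-1)^{w\cdot x}$, and let $|w|$ denote Hamming weight. For $f\in\mathrm{Lip}$,
$$\sum_w|w|\,\hat f(w)^2=\frac1{4n}\sum_{j}\sum_x\{f(x)-f(x+e_j)\}^2\le\frac d4 ,$$
where $e_j$ is the $j$th coordinate vector. Averaging over $x_0$ and $C$ gives
$$\mathbb E\langle Z,f\rangle^2=n^2\sum_{w\ne0}\Pr(w\in C)\,\hat f(w)^2\le2nK\sum_{|w|>d/10}\hat f(w)^2\le5nK .$$
Thus $V^*\le5nK$. The ratio of the two bounds is $(K-1)d/(80K)\ge(\log_2K)/41$. ∎
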